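# Optimal convergence of the original Barrett–Garcke–Nürnberg scheme for surface diffusion and curve shortening of planar curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the parametric finite element scheme of Barrett, Garcke and Nürnberg (2007) for surface diffusion of closed planar curves converges with order $\tau+h^2$. The scheme is unmodified: linear elements, mass lumping, no stabilization. The result holds for every smooth immersed solution when $\tau\ge ch^2$, with $c>0$ arbitrary. For curves without inflection points and equilateral initial polygons, it holds with no relation between $\tau$ and $h$. We prove the same for curve shortening flow. The proof adapts Metzger's elimination idea for Cahn–Hilliard equations with dynamic boundary conditions.

## 1. Introduction

### The flows and the scheme

Identify $\mathbb R^2$ with $\mathbb C$; a dot denotes the Euclidean product. Let $x:\mathbb R/\mathbb Z\times[0,T]\to\mathbb C$ be a smooth family of closed immersed curves, parametrized proportionally to arclength:
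$$x_\sigma=\ell(t)e^{i\Theta},\qquad K=\Theta_\sigma/\ell,\qquad x_t=(W+iU)e^{i\Theta}.$$
We consider *surface diffusion* (SD), $U=-K_{\sigma\sigma}/\ell^2$, and *curve shortening* (CS), $U=K$. From $x_{\sigma t}=x_{t\sigma}$,
$$\ell'=W_\sigma-\ell KU,\qquad \Theta_t=U_\sigma/\ell+KW.\tag{1.1}$$

Let $h=1/J$. Vertex functions are indexed by $\mathbb Z$ and edge functions by $\mathbb Z+\frac12$. Apart from angles and curve parameters, they are $J$-periodic. Put
$$(Df)_j=\frac{f_{j+1/2}-f_{j-1/2}}h,\qquad (Af)_j=\frac{f_{j+1/2}+f_{j-1/2}}2 .$$
Let $\langle f\rangle$ be the mean over a period, and set
$$\|f\|_1=\langle|f|\rangle,\qquad \|f\|=\langle|f|^2\rangle^{1/2},\qquad \|f\|_H=\|f\|+\|Df\|.$$
For a polygon with vertices $X_j$, put $q=|DX|$, $m=Aq$ and $N=iADX$. Its length is $L=\langle q\rangle$.

Given $X=X^n$, the BGN scheme [4, 5] determines $X^+=X^{n+1}=X+\tau V$ and $\kappa=\kappa^{n+1}$ from the linear system
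$$V\cdot N=-D(D\kappa/q)\ \ \text{(SD)},\qquad V\cdot N=m\kappa\ \ \text{(CS)},\tag{1.2}$$
$$\kappa N=D(DX^+/q).\tag{1.3}$$
These are the usual mass-lumped weak equations, tested with the hat functions.

### Previous results

The scheme leaves the tangential motion implicit. This produces good meshes and has led to many applications [6], but it also obstructs the error analysis. Convergence was first proved for stabilized variants with higher-order elements, by Bai and Li [2] for (CS) and by Bai, Garcke and Veerapaneni [1] for prescribed velocities. For the unstabilized method, the best results are the following.

- Y. Li [12] proved order $h^2$ for (CS) in the symmetric-difference distance, when $\tau=h^2$.
- Rao [15] proved order $\tau+h^k$ in $W^{1,\infty}$ for (CS), with elements of any degree $k\ge1$ on quasi-uniform meshes, when $h\le c\tau^2$.
- Y. Li [13] treated mean curvature flow of surfaces, for degree $k\ge6$ and $\tau\sim h^2$.

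These all concern second-order flows. Error estimates for surface diffusion are known for other discretizations: graphs [3], axisymmetric graphs [7], a scheme with prescribed tangential motion [8], and higher-order methods that also evolve the normal and curvature [11]. To my knowledge, no convergence result is known for the surface diffusion scheme of [4].

### Main result

Fix $\Lambda\ge1$. We assume that
$$X^0_j=x(s_j,0),\quad s_{j+J}=s_j+1,\quad \Lambda^{-1}\le Ds\le\Lambda,\quad \|Dq^0\|\le\Lambda.\tag{1.4}$$
For suitable $\Lambda$, this covers interpolation of any fixed smooth regular parametrization of the initial curve. Put $t_n=n\tau$ and $\varepsilon=\tau+h^2$.

**Theorem.** *Let $x$ solve (SD) or (CS). Assume (1.4) and one of the following:*

- **(A)** $h^2\le\Lambda\tau$.
- **(B)** *$K$ has no zeros on $\mathbb R/\mathbb Z\times[0,T]$, and $h\|Dq^0\|\le\Lambda\tau^{1/2}$.*

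*There are $\varepsilon_0,C>0$, depending only on $x,T,\Lambda$, such that for $\varepsilon\le\varepsilon_0$ all steps up to time $T$ are uniquely solvable. Moreover, there are parameters $\sigma^n_j$ with $D\sigma^n=q^n/L^n$ such that, for $t_n\le T$,*
$$\|X^n-x(\sigma^n,t_n)\|_H+|L^n-\ell(t_n)|\le C(\tau+h^2),\tag{1.5}$$
$$\sum_{0<t_n\le T}\tau\|\kappa^n-K(\sigma^n,t_n)\|^2\le C(\tau+h^2)^2,\tag{1.6}$$
$$C^{-1}\le q^n\le C,\qquad \|Dq^n\|\le C\min\{1,\tau^{1/2}/h\}.\tag{1.7}$$
*In particular, the Hausdorff distance between the polygon and the exact curve is at most $C(\tau+h^2)$. For (SD), (1.6) also holds in the norm $\|\cdot\|_H$.*

Three things are new.

1. The scheme converges for (SD). The order $h^2$ is the best possible for polygons, already for a circle.
2. For (CS) with linear elements and initial data (1.4), range (A) contains the step sizes of [12], those of [15], and all step sizes between them.
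3. If the initial polygon is equilateral, (B) imposes no relation between $\tau$ and $h$. One may even let $\tau\to0$ at fixed $h$, and (1.7) then quantifies the equidistribution of the vertices.

I make no claim for $\tau\ll h^2$ when (B) fails, nor for surfaces.

### The idea

Metzger [14] studies a mass-lumped mixed scheme that ceases to determine some of its unknowns as $\tau\to0$. He uses the lumping to eliminate unknowns node by node, and writes the remaining compatibility condition in terms of velocities. This gives a positive definite system whose matrix does not contain $\tau$.

In the BGN scheme, the unknown lost as $\tau\to0$ is the tangential velocity. The same procedure gives the nodal formula (2.4), the compatibility condition (2.5), and the $\tau$-independent operator in (5.1). A new difficulty is that the old polygon leaves a residual of size $h^2Dq/\tau$. Section 5 shows that this residual cannot increase the total variation of $\log q$, however large $h^2/\tau$ is.

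We measure errors by tangent angle and length, the variables of Hou, Lowengrub and Shelley [9]. The continuous form of the operator in (5.1) underlies [2, 10, 15]. Rao [15] also uses normalized arclength and a time-semidiscrete analogue of (2.6).

## 2. An exact reduction of the scheme

We use the identities
$$D(f_1f_2)=Df_1Af_2+Af_1Df_2,\quad A(f_1f_2)=Af_1Af_2+\tfrac{h^2}4Df_1Df_2,\quad A^2=1+\tfrac{h^2}4D^2,$$
the inverse inequalities $\|Df\|\le2h^{-1}\|f\|$ and $\|f\|_\infty\le h^{-1/2}\|f\|$, and
$$\operatorname{osc}f\le\|Df\|_1,\qquad \|f\|_\infty^2\le2\|f\|\|f\|_H,\qquad \|Df\|^2\le\|f\|\|D^2f\|.$$
In particular, $\|f_1f_2\|_H\le C\|f_1\|_H\|f_2\|_H$.

Write $DX=qe^{i\theta}$, and suppose that the turning angles $\varphi=hD\theta$ satisfy $|\varphi|\le\pi/2$. Define
$$\chi=\cos\frac\varphi2,\quad k=\frac{2\tan(\varphi/2)}{hm},\quad \mu=\frac{h^2}4Dq,\quad \lambda=\frac{h^2}{4\tau},\quad P=\frac\mu\tau=\lambda Dq.$$
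Put $\partial f=Df/q$ for vertex functions and $\partial f=Df/m$ for edge functions. The inner product $(f_1,f_2)$ is $\langle mf_1f_2\rangle$ on vertices and $\langle qf_1f_2\rangle$ on edges, with norm $\|\cdot\|_X$. Then $(\partial f_1,f_2)=-(f_1,\partial f_2)$.

A superscript $+$ refers to the new polygon. The symbols $\partial$ and $(\cdot,\cdot)$ always refer to the old one. Define real functions $w,v,a,b,\alpha,\beta$ by
$$V=\chi^{-1}(w+iv)e^{iA\theta},\qquad \partial V=(a+ib)e^{i\theta},\qquad \alpha=\tau a,\quad\beta=\tau b.$$

**Lemma 1.** *For every vertex function $f$,*
$$A(mf)=qAf+D(\mu f).\tag{2.1}$$
*We have $qa=Dw-A(mkv)$ and*
$$a=\partial(w-\mu kv)-A(kv),\qquad b=\partial(v+\mu kw)+A(kw).\tag{2.2}$$
*The scheme is equivalent to*
$$v=-\partial^2\kappa+\mu kw\ \ \text{(SD)},\qquad v=\kappa+\mu kw\ \ \text{(CS)},\tag{2.3}$$
$$\kappa=k+\tau(\partial b+kAa),\tag{2.4}$$
$$\partial a=kAb-\kappa kP.\tag{2.5}$$
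*Suppose $1+\alpha+i\beta=re^{i\delta}$ with $r>0$, and $\theta^+=\theta+\delta$ satisfies $|\varphi^+|\le\pi/2$. Then $q^+=rq$ and*
$$k^+=\kappa Q,\qquad Q=\frac{\chi}{\chi^+}\,\frac m{m^+}\,\frac{\cos A\delta+\mu k\sin A\delta}{Ar}.\tag{2.6}$$

*Proof.* Identity (2.1) follows from $Am=q+D\mu$ and $\frac{h^2}4Dm=A\mu$.

Since $e^{\pm i\varphi/2}=\chi(1\pm ihmk/2)$, we have
$$q(a+ib)=D(w+iv)+iA\big(mk(w+iv)\big).$$
With (2.1), this gives (2.2). In the same way, for every edge function $f$,
$$N=i\chi me^{iA\theta}(1+i\mu k),\qquad D(fe^{i\theta})=\chi me^{iA\theta}(\partial f+ikAf).\tag{2.7}$$
Hence $V\cdot N=m(v-\mu kw)$, which gives (2.3).

Since $DX^+/q=(1+\alpha+i\beta)e^{i\theta}$, equation (1.3) becomes
$$i\kappa(1+i\mu k)=\partial(\alpha+i\beta)+ikA(1+\alpha+i\beta).$$
Its imaginary part is (2.4). Its real part, divided by $\tau$, is (2.5).

Finally, write (1.3) as $\kappa N=D(re^{i\theta^+})$ and apply (2.7) on the new polygon to the right side. The component along $ie^{iA\theta^+}$ is (2.6). ∎

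## 3. Admissible states and a single step

Sections 3–6 treat (SD). Section 7 gives the changes for (CS).

A *state* at time $t$ is a polygon as above, with its angle $\theta$ and a vertex function $\sigma$ satisfying $D\sigma=q/L$. For a smooth function $F(\sigma,t)$, write $\hat F_j=F(\sigma_j,t)$. Define a comparison angle and three errors:
$$\vartheta=2\Theta(A\sigma,t)-A\hat\Theta,\qquad \psi=\theta-\vartheta,\qquad z=k-\hat K,\qquad d=L-\ell(t).$$
We require $\psi$ to be periodic. Given $M\ge1$, a state is *admissible* if
$$M^{-1}\le q\le M,\quad (1+\lambda)\|Dq\|^2\le M^2,\quad \|k\|_H\le M,\quad \|\psi\|+\|z\|+|d|\le\varepsilon^{1/4}.\tag{3.1}$$

**Conventions.**

- Constants $C_0,c_0>0$ depend only on $x,T,\Lambda$, **not on $M$**.
- Constants $C$ and those in $\lesssim$ may also depend on $M$. No constant depends on $h$, $\tau$ or $\lambda$.
- $O(\cdot)$, $O_1(\cdot)$, $O_\infty(\cdot)$ and $O_H(\cdot)$ denote $\lesssim$ bounds in $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_\infty$ and $\|\cdot\|_H$.
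- $o(1)$ tends to zero with $\varepsilon$, uniformly for fixed $M$. We always take $\varepsilon$ small depending on $M$.

**Lemma 2.** *Suppose a state satisfies $q,\ 1/q,\ \|Dq\|,\ \|k\|_H\lesssim1$. For a fixed smooth periodic $F$,*
$$\partial\hat F=A\widehat{F_\sigma}/L+O_\infty(h^2),\quad \partial^2\hat F=\widehat{F_{\sigma\sigma}}/L^2+O(h^2),\quad |\partial\hat F|,\,|\partial A\hat F|\le\|F_\sigma\|_\infty/L.$$
*Moreover,*
$$\vartheta=\Theta(A\sigma)+O_H(h^2),\quad A\vartheta=\hat\Theta+O(h^2),\quad \partial\vartheta=\ell\hat K/L+O_H(h^2),$$
$$\partial\psi=z+O_H(h^2+|d|).\tag{3.2}$$
*Only (3.2) uses the bound on $k$.*

*Proof.* On each edge, $\partial\hat F$ is the mean of $F_\sigma/L$ over the corresponding parameter interval. Also $\partial A\hat F=A(q\partial\hat F)/m$. This gives the first and third statements. Taylor expansion at a vertex gives the second:
$$\partial^2\hat F=\widehat{F_{\sigma\sigma}}/L^2+h^2Dq\,\widehat{F_{\sigma\sigma\sigma}}/(3L^3)+O_\infty(h^2).$$

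Let $l_\pm=hq_\pm/L$ be the lengths of the two parameter intervals at a vertex. The quadratic terms in the expansion of $\vartheta$ cancel:
$$\vartheta_\pm=\hat\Theta\pm\tfrac12l_\pm\widehat{\Theta_\sigma}\pm l_\pm^3R(\sigma,\pm l_\pm,t),$$
where $R$ is smooth and periodic in $\sigma$. Averaging gives the formula for $A\vartheta$. Differencing shows that $\partial\vartheta-\ell\hat K/L$ is $h^2$ times a uniformly smooth function of $(\sigma,q_+,q_-)$, hence $O_H(h^2)$.

Likewise, $\vartheta-\Theta(A\sigma)$ and $\partial\theta-k=\frac2{hm}\arctan\frac{hmk}2-k$ are $h^2$ times uniformly smooth functions of $(A\sigma,q)$ and $(m,k)$, respectively. The remaining claims follow. ∎

Testing (3.2) with $z$ and summing by parts gives
$$\|z\|^2\lesssim\|z\|_H\big(\|\psi\|+|d|+h^2\big).\tag{3.3}$$

**The initial state.** Set $\sigma^0_0=s_0$. Expansion at edge midpoints gives
$$q^0=\ell Ds\,(1+h^2\Phi_1),\qquad\theta^0=\Theta(As)+h^2\Phi_2,$$
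with $\Phi_1,\Phi_2$ smooth in $(As,Ds,h)$. By (1.4), $\|D^2s\|\le C_0$ for small $h$. Also $|d^0|+|D\sigma^0-Ds|\le C_0h^2$.

Lemma 2 now gives $\|\psi^0\|_H\le C_0h^2$, and thus $\|\partial\theta^0-\hat K\|\le C_0h^2$. So $\partial\theta^0$ is uniformly bounded and $|k^0-\partial\theta^0|\le C_0h^2$. Consequently,
$$\|\psi^0\|+|d^0|+\|z^0\|+h\|z^0\|_H+\|X^0-\hat x\|\le C_0h^2.\tag{3.4}$$
Under (A) or (B), the initial state is therefore admissible once $M\ge C_0$.

**Lemma 3.** *From an admissible state, the step is uniquely solvable. Put*
$$g=1+\|V\|_H+\|P\|.$$
*Then $\alpha,\beta,D\alpha,D\beta,\kappa-k$ and $z$ are $o(1)$ in the maximum norm. Taking $\delta$ as the principal argument, we have*
$$\tau g^2+\|\kappa\|_H\lesssim1,\tag{3.5}$$
$$\|w\|_H+\|v\|_H+\|a\|_H+\|b\|\lesssim g,\qquad \|r-1\|_H+\|Q-1\|_H\lesssim\tau g,\tag{3.6}$$
$$\|r-1-\alpha\|_1+\|\delta-\beta\|\lesssim\tau^2g^2,\qquad \|D\log r-D\alpha\|=o(1)\tau g.\tag{3.7}$$
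*The constants in (3.6) depend on $M$ only through bounds for $q$, $1/q$ and $\|Dq\|$.*

*Proof.* By (3.1), (3.2) and interpolation, $\psi$ and $z$ are uniformly $o(1)$. Also
$$\|\mu\|\lesssim h^2,\qquad \tau\|P\|^2=\tfrac{h^2}4\lambda\|Dq\|^2\lesssim h^2,\qquad \|\mu\|\lesssim h\tau^{1/2}.$$
Since $|\varphi|\le hm|k|$, the factor $\chi e^{-iA\theta}$ and its inverse have bounded difference quotients. Thus $\|w\|_H+\|v\|_H$ is comparable to $\|V\|_H$.

*Solvability.* We have $\|N\|_H\lesssim1$ and $N=ime^{i\hat\Theta}+o(1)$. The normals of a closed curve span the plane. By compactness in $t$, therefore, $\langle(\bar V\cdot N)^2\rangle\gtrsim|\bar V|^2$ for every constant vector $\bar V$. Multiply (1.2) by $\bar V\cdot N$ with $\bar V=\langle V\rangle$, and sum by parts. This gives
$$\|V\|_H\lesssim\|D\kappa\|+\|DV\|.\tag{3.8}$$
Next multiply (1.3) by $V$. Using (1.2), $\langle qa\rangle=-(k,v)$ and (2.3), we get
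$$\|\partial\kappa\|_X^2+\tau\|\partial V\|_X^2=(\partial k,\partial\kappa)+(\mu k^2,w).\tag{3.9}$$
For the homogeneous system, the same test shows that the left side vanishes. Then (3.8) gives $V=0$, and $\kappa N=0$ gives $\kappa=0$. So the step is uniquely solvable.

*Size of the increments.* By (3.8), the right side of (3.9) is $\lesssim\|D\kappa\|+\tau^{1/2}\|DV\|$. Hence $\|D\kappa\|+\tau g^2\lesssim1$. By (2.4), $(\kappa,1)=(k,1+A\alpha)$ is bounded. This proves (3.5), and (2.5) gives the first part of (3.6).

In particular, $\|\alpha\|_H+\|\beta\|\lesssim\tau^{1/2}$. By (2.4), $D\beta=m(\kappa-k-kA\alpha)=O_H(1)$. Interpolation gives $\|D\beta\|\lesssim\tau^{1/4}$ and $\|D\beta\|_\infty\lesssim\tau^{1/8}$. Together with $D\alpha=m(kA\beta-\mu\kappa k)$ and (2.4), this proves the maximum-norm statements. It also gives $|\varphi^+|\lesssim h$, so (2.6) applies.

*Nonlinear terms.* We have $0\le r-1-\alpha\lesssim\beta^2$ and $|\delta-\beta|\lesssim|\alpha\beta|+|\beta|^3$. Here $\|\beta^3\|\le2\|\beta\|^2\|\beta\|_H$. Differencing $r^2=(1+\alpha)^2+\beta^2$ gives
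$$Ar\,Dr=(1+A\alpha)D\alpha+A\beta\,D\beta .$$
Also $D\log r=(1+o(1))Dr$. These facts prove (3.7) and $\|r-1\|_H\lesssim\tau g$.

It follows that $m/m^+$ and $1/Ar$ are $1+O_H(\tau g)$. Since $\|\delta\|\lesssim\tau g$ and $\|D\delta\|_\infty\le1$, so is $\cos A\delta$. Finally, $\chi/\chi^+-1$ and $\mu k\sin A\delta$ are $O(h\|\delta\|)$, hence $O_H(\tau g)$. This proves the bound on $Q$.

The proof of (3.6) used $k$ and $\kappa$ only through their maximum norms, which are at most $\|K\|_\infty+1$. This gives the last assertion. ∎

## 4. Error estimates

Define the new state by $\theta^+=\theta+\delta$ and $D\sigma^+=q^+/L^+$. Put
$$\gamma=(\sigma^+-\sigma)/\tau,\qquad \zeta=w-\hat W-L\gamma,$$
and fix the free constant in $\sigma^+$ by $\langle\zeta\rangle=0$.

**Induction hypothesis.** The states $0,\dots,n$ are admissible, $t_{n+1}\le T$, and $\sum_{j<n}\tau g_j^2\le M^2$.

Below, $\sum$ runs over the steps starting at levels $0,\dots,n$, and $\max$ runs over levels $0,\dots,n+1$. By Lemma 3, $\sum\tau g^2\lesssim1$, and Lemma 2 also applies at level $n+1$. For each step, put
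$$\xi=\kappa-\hat K,\qquad y=\partial\xi .$$

**Proposition 4.** *We have*
$$\max\big(\|\psi\|+|d|+\|X-\hat x\|_H\big)\lesssim\varepsilon,\qquad \sum\tau\big(\|z\|_H^2+\|z^+\|_H^2+\|y\|^2\big)\lesssim\varepsilon^2 .$$

*Proof.* Abbreviate
$$\eta=\varepsilon g+|d|,\qquad \rho=\|y\|+g\|z\|+g|d|+\varepsilon g^2,\qquad u=v-\hat U.$$

*Step 1: consistency.* Put $\dot L=(L^+-L)/\tau$. We have $|\dot L|\lesssim g$ and $\tau LD\gamma=q(rL/L^+-1)$. By (3.6) and (3.7),
$$\|\gamma\|_\infty+\|D\gamma\|_\infty\lesssim g,\qquad LD\gamma=qa-q\dot L/L+O_1(\tau g^2).\tag{4.1}$$
Use (2.6), then (3.2) at the new level, together with $m^+/m=1+O_H(\tau g)$. This gives
$$z^+=\xi+O_H(\tau g),\qquad \partial\psi^+=\xi+O_H(\eta).\tag{4.2}$$
Since $(\partial\psi^+,1)=0$, Poincaré's inequality yields
$$\|\partial\psi^+\|_H+\|z^+\|_H\lesssim\|y\|+\eta.\tag{4.3}$$
With $v^\circ=(\ell/L)^2\hat U$, equation (2.3) and Lemma 2 give
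$$v=v^\circ-\partial y+O(h^2g),\qquad u=-\partial y+O(\eta).\tag{4.4}$$

*Step 2: length and tangential drift.* By (4.1) and $Dw=qa+A(mkv)$,
$$D\zeta=A(mkv)-D\hat W+q\dot L/L+O_1(\tau g^2).$$
By (1.1) and Lemma 2, $D\hat W=q\ell'/L+qA(\hat K\hat U)+O(\eta)$.

Split $kv=ku+z\hat U+\hat K\hat U$. For the first term, use (4.4) and the identity $A(kDy)=D(kAy)-yDk$. For the last, use (2.1). Since $\|yDk\|_1\lesssim\|y\|$, we obtain
$$D\big(\zeta+kAy-\mu\hat K\hat U\big)=q(\dot L-\ell')/L+O_1(\rho).$$
Taking the mean gives $|\dot L-\ell'|\lesssim\rho$. The function in parentheses therefore has oscillation $\lesssim\rho$. Since $\langle\zeta\rangle=0$,
$$\|\zeta\|+|d^+-d|/\tau\lesssim\rho.\tag{4.5}$$

*Step 3: the angle.* Taylor's formula and (4.1) give
$$\begin{aligned}\frac{\vartheta^+-\vartheta}\tau&=2\Theta_t(A\sigma)+2\Theta_\sigma(A\sigma)A\gamma-A\big(\widehat{\Theta_t}+\widehat{\Theta_\sigma}\gamma\big)+O(\tau g^2)\\&=A\big(\widehat{\Theta_t}+\widehat{\Theta_\sigma}\gamma\big)+O(\varepsilon g^2)\\&=\partial\hat U+A\big(\hat K(w-\zeta)\big)+O(g|d|+\varepsilon g^2).\end{aligned}$$
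The last line uses (1.1). Also $(\theta^+-\theta)/\tau=b+O(\tau g^2)$. Subtracting and using (2.2),
$$\frac{\psi^+-\psi}\tau=\partial(u+\mu kw)+A(zw+\hat K\zeta)+O(\rho).$$
By (4.4) and (4.5), this reads
$$\frac{\psi^+-\psi}\tau=\partial(-\partial y+R_1)+R_2,\qquad\|R_1\|\lesssim\eta,\quad\|R_2\|\lesssim\rho.\tag{4.6}$$

*Step 4: energy estimate.* Test (4.6) with $\psi^+$. By (4.2) and (4.3), the first term on the right contributes at most $-\|y\|_X^2+C\eta(\|y\|+\eta)$. For the second,
$$(R_2,\psi^+)\le C\rho\|\psi\|+C\tau\rho^2+\|\psi^+-\psi\|_X^2/(2\tau).$$
Put $E^2=\|\psi\|_X^2+d^2$. Including (4.5), we get
$$\|\psi^+\|_X^2+|d^+|^2+\tau\|y\|_X^2\le E^2+C\tau(\eta^2+\rho E+\tau\rho^2).$$
For any $\nu>0$, Young's inequality and $\tau g^2\lesssim1$ bound the last bracket by
$$(\nu+C\tau)\|y\|^2+(\nu+C\tau g^2)\|z\|^2+C_\nu g^2(E^2+\varepsilon^2).\tag{4.7}$$
By (3.3), the middle term is at most $\nu\|z\|_H^2+C_\nu(E^2+\varepsilon^2)$.

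Passing to the new inner product costs a factor $1+C\tau g$. Use (4.3), and choose first $\nu$ and then $\varepsilon$ small. For some $c_1=c_1(M)>0$,
$$(E^+)^2+2c_1\tau\|z^+\|_H^2\le E^2+c_1\tau\|z\|_H^2+C\tau g^2(E^2+\varepsilon^2).$$
By (3.4), $(E^0)^2+\tau\|z^0\|_H^2\lesssim\varepsilon^2$. Since $\sum\tau g^2\lesssim1$, Gronwall's lemma gives the bounds for $\psi$, $d$, $z$ and $z^+$. The bound for $y$ follows from (4.2). In particular, $\sum\tau\rho\lesssim\varepsilon$.

*Step 5: position.* Let $Y=X-\hat x$. Since $D\hat x=(q\ell/L)e^{i\vartheta}+O(h^2)$, we have $\|DY\|\lesssim\varepsilon$. Furthermore,
$$\frac{Y^+-Y}\tau=\big(\chi^{-1}e^{iA\theta}-e^{i\hat\Theta}\big)(w+iv)+e^{i\hat\Theta}(\zeta+d\gamma+iu)+O(\tau g^2).$$
The first term is $O(\varepsilon g)$. By (4.4),
$$\langle e^{i\hat\Theta}u\rangle=\langle yD(e^{i\hat\Theta}/m)\rangle+O(\eta)=O(\rho).$$
Thus $|\langle Y^+-Y\rangle|\lesssim\tau\rho$. Summing and using (3.4) completes the proof. ∎

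The mesh analysis also requires convergence of the normal velocity in $H$. Any rate suffices.

**Proposition 5.** *We have $\max\|z\|_H\lesssim\varepsilon^{1/3}$ and*
$$\sum\tau\big(\|z\|_H^2+\|v-v^\circ\|_H^2\big)=o(1).\tag{4.8}$$

*Proof.* By two inverse inequalities, $\partial$ maps $O(h^2g)$ to $O_H(g)$. Hence (2.2) and (4.4) give $b=-\partial^2y+O_H(g)$, and (2.4) becomes
$$\xi-z=\tau\big(-\partial^3y+O(g)\big).$$
Test with $-\partial y$, and use $\|\partial y\|_X^2\le\|y\|_X\|\partial^2y\|_X$ and Young's inequality:
$$\|y\|_X^2+\tau\|\partial^2y\|_X^2\le\|\partial z\|_X^2+C\tau g^{4/3}\|y\|^{2/3}.$$
By (4.2) and $\|y\|\lesssim1$, we have $\|\partial^+z^+\|_{X^+}\le\|y\|_X+C\tau g$. Summation, Hölder's inequality and Proposition 4 give
$$\max\|Dz\|^2+\sum\tau\|\partial^2y\|^2\lesssim h^2+\sum\tau\big(g^{4/3}\|y\|^{2/3}+g\|y\|+\tau g^2\big)\lesssim\varepsilon^{2/3}.$$
Now (3.3) bounds $\|z\|$. By (4.4), $\|v-v^\circ\|_H\lesssim\|\partial^2y\|+hg$, which gives (4.8). ∎

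## 5. The tangential velocity and the mesh

We now recover the assumed mesh and velocity bounds with constants independent of $M$.

**Proposition 6.** *There is $C_*$, depending only on $x,T,\Lambda$, with the following property. Assume (A), or assume (B) and $\lambda\ge C_*M^2$. Then, at levels $0,\dots,n+1$,*
$$C_0^{-1}\le q\le C_0,\qquad(1+\lambda)\|Dq\|^2\le C_0.$$
*Moreover, $\sum\tau g^2\le C_0$.*

*Proof.* *Step 1: the reduced system.* Put $\tilde w=w-\mu kv$. Since $\|A^2f-f\|\le\frac h2\|Df\|$, formula (2.2) gives
$$kAb=kA\partial v+k^2\tilde w+O(hg).$$
The compatibility condition (2.5) therefore becomes
$$(-\partial^2+k^2)\tilde w=\kappa kP-\partial A(kv)-kA\partial v+O(hg).\tag{5.1}$$

Call a sequence $F$ of grid functions *tame* if $F=F'+F''$ with $\|F'\|_\infty\le C_0$ and $\sum\tau\|F''\|^2=o(1)$. Since $\langle m\rangle=L=\ell+o(1)$, a tame sequence satisfies $\sum\tau\|F\|_X^2\le C_0$.

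Every term of norm $o(1)g$ is tame, including $(\kappa-k)kP$. The terms $kA\partial v$ and $\partial A(kv)$ are also tame. To see this, write
$$v=v^\circ+(v-v^\circ),\qquad kv=\hat Kv^\circ+zv^\circ+k(v-v^\circ).$$
The first summands are covered by the pointwise bounds in Lemma 2, which do not involve $M$. The others are covered by (4.8).

Put $p=D\log q$, so that $p^+-p=D\log r$. From (5.1), (2.5) and (3.7), we obtain
$$-\partial^2\tilde w+k^2(\tilde w-P)=F_1,\tag{5.2}$$
$$p^+-p=\tau mG,\qquad G=k^2(\tilde w-P)+F_2,\tag{5.3}$$
with $F_1,F_2$ tame. Here $P=\lambda\tilde qp$, where $\tilde q$ is the logarithmic mean of the two adjacent values of $q$.

*Step 2: total variation.* Test (5.2) with $\operatorname{sgn}\tilde w$. Since $(\partial\tilde w,\partial\operatorname{sgn}\tilde w)\ge0$,
$$(k^2,|\tilde w|)\le(k^2,|P|)+(|F_1|,1).$$
For small $h$, we have $0\le\tau\lambda mk^2\tilde q\le1$, because $\tau\lambda=h^2/4$. Hence $|p-\tau mk^2P|=|p|-\tau mk^2|P|$, and (5.3) gives
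$$\begin{aligned}\|p^+\|_1&\le\|p\|_1-\tau(k^2,|P|)+\tau(k^2,|\tilde w|)+\tau(|F_2|,1)\\&\le\|p\|_1+\tau(|F_1|+|F_2|,1).\end{aligned}$$
The terms containing $P$ have cancelled. Thus $\operatorname{osc}\log q\le\|p\|_1\le C_0$ at all levels. Since $\langle q\rangle=\ell+o(1)$, it follows that $C_0^{-1}\le q\le C_0$.

*Step 3: the velocity.* We have $|k|\le C_0$ and
$$\|k\|_X^2=\ell\int_0^1K^2\,d\sigma+o(1)\ge c_0,$$
because the exact curve is closed. By Poincaré's inequality, $-\partial^2+k^2$ is therefore coercive in $\|\cdot\|_H$, with a constant independent of $M$. So (5.2) gives $\|\tilde w\|_H\le C_0(\|P\|+\|F_1\|)$.

Also $\|w-\tilde w\|_H\lesssim hg$ and $\|V\|_H\le C_0(\|w\|_H+\|v\|_H)$. Put $f=1+\|F_1\|+\|F_2\|+\|v\|_H$. Absorbing the term $Chg$ and using (4.8), we obtain
$$g+\|\tilde w\|_H+\|G\|\le C_0(\|P\|+f),\qquad\sum\tau f^2\le C_0.\tag{5.4}$$

*Step 4: case (A).* Here $\lambda\le\Lambda/4$, so $\|P\|\le C_0\|p\|$. By (5.3) and (5.4),
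$$\|p^+\|\le(1+C_0\tau)\|p\|+C_0\tau f.$$
Gronwall's lemma gives $\|p\|\le C_0$, and (5.4) finishes this case.

*Step 5: case (B).* Testing (5.2) with $\tilde w$ gives
$$(G,P)=-\|k(\tilde w-P)\|_X^2-\|\partial\tilde w\|_X^2+(F_1,\tilde w)+(F_2,P).$$
Since $\langle P\rangle=0$,
$$\|P\|\le\|P-\langle\tilde w\rangle\|\le\|P-\tilde w\|+\|D\tilde w\|.$$
Under (B), $|k|\ge c_0$. Together with (5.4), this yields
$$(G,P)\le-c_0\|P\|^2+C_0f^2.$$
Furthermore, $|\tilde q-L|\le\|Dq\|\le M\lambda^{-1/2}$. Squaring $p^+=p+\tau mG$ therefore gives
$$\begin{aligned}\lambda\big(\|p^+\|^2-\|p\|^2\big)&=2\tau(G,P/\tilde q)+\tfrac14\tau h^2\|mG\|^2\\&\le\frac{2\tau}L(G,P)+C_0\tau\big(M\lambda^{-1/2}+h^2\big)(\|P\|+f)^2.\end{aligned}$$
For $C_*$ large and $h$ small, the right side is at most $-c_0\tau\|P\|^2+C_0\tau f^2$. By (B), $\lambda\|p^0\|^2\le C_0$. Summing gives
$$\max\lambda\|p\|^2+\sum\tau\|P\|^2\le C_0.$$
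Since $\lambda\ge1$, this and (5.4) finish the proof. ∎

## 6. Proof of the theorem for surface diffusion

Assume (A), or (B) with $\lambda\ge C_*M^2$. Under the induction hypothesis, Proposition 6 gives the mesh bounds at level $n+1$ and the bound on $\sum_{j\le n}\tau g_j^2$, with constants independent of $M$. Proposition 5 then gives
$$\|k^{n+1}\|_H\le\|\hat K\|_H+o(1)\le C_0.\tag{6.1}$$
Proposition 4 and (3.3) give $\|\psi\|+\|z\|+|d|\lesssim\varepsilon^{1/2}$ at that level.

Choose $M$ larger than the finitely many constants $C_0$ involved, and then choose $\varepsilon_0$ small. The state $n+1$ is admissible, and the induction continues up to time $T$.

If (B) holds with $\lambda<C_*M^2$, apply case (A) with $\Lambda$ replaced by $\max\{\Lambda,4C_*M^2\}$.

Proposition 4 gives (1.5). It also gives (1.6) in the $H$ norm, because $\kappa-k^+=O_H(\tau g)$. Admissibility gives (1.7).

Finally, parametrize the polygon affinely on each interval $[\sigma_j,\sigma_{j+1}]$. Its uniform distance from $x(\cdot,t_n)$ is at most $\|X-\hat x\|_\infty+Ch^2\le C\varepsilon$. This bounds the Hausdorff distance. ∎

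## 7. Proof of the theorem for curve shortening

Keep the same states and induction hypothesis. The flow law was used only in Lemma 3, Propositions 4 and 5, and (6.1). We replace those arguments in turn.

**The single step.** The tests leading to (3.8) and (3.9) now give
$$\|V\|_H\lesssim\|\kappa\|+\|DV\|,\qquad \|\kappa\|_X^2+\tau\|\partial V\|_X^2=(k,\kappa)+(\mu k^2,w).\tag{7.1}$$
As before, the step is uniquely solvable and $\|\kappa\|+\tau g^2\lesssim1$. From $\partial\alpha=kA\beta-\mu\kappa k$, we get $\|\alpha\|_H\lesssim1$.

By (2.2) and (2.3),
$$b=\partial\kappa+B,\qquad B=2\partial(\mu kw)+A(kw)=O_H(g).$$
Testing (2.4) with $-\partial^2\kappa$ gives
$$\|\partial\kappa\|_X^2\le\|\partial(k+kA\alpha)\|_X^2+\tau\|\partial B\|_X^2.\tag{7.2}$$
This proves (3.5). The rest of the proof of Lemma 3 does not use the flow law. Inserting $\|\kappa-k\|_\infty=o(1)$ into (7.1), and recalling $\tau\|P\|^2\lesssim h^2$, we also obtain
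$$\tau g^2=o(1).\tag{7.3}$$

**The error estimate.** Now put $y=\xi$ and $v^\circ=\hat K$. Relations (4.1) and (4.2) are unchanged. In place of (4.3) and (4.4), we have
$$\|\partial\psi^+\|+\|z^+\|\lesssim\|y\|+\eta,\qquad u=y+O(h^2g).$$
Thus $A(mku)=O(\rho)$ directly, and Step 2 gives (4.5) without the correction $kAy$. Equation (4.6) becomes
$$(\psi^+-\psi)/\tau=\partial(y+R_1)+R_2.$$
Since $\partial\psi^+=y+O(\eta)$, testing with $\psi^+$ gives the same energy inequality. By (7.3), the middle term of (4.7) is at most $2\nu\|z\|^2$. In Step 5, $|\langle e^{i\hat\Theta}u\rangle|\le\|u\|\lesssim\rho$.

Hence Proposition 4 holds with $\|z\|$ and $\|z^+\|$ in place of their $H$ norms.

**Convergence of the velocity.** Equation (2.4) reads $\xi-z=\tau(\partial^2\xi+O(g))$. Test with $\xi$, and use $\|z^+\|_{X^+}\le\|\xi\|_X+C\tau g$. Summation gives
$$\sum\tau\|\partial\xi\|^2\lesssim h^4+\sum\tau\big(g\|\xi\|+\tau g^2\big)\lesssim\varepsilon.$$
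Since $z^+=\xi+O_H(\tau g)$ and $v-v^\circ=\xi+O_H(hg)$, this proves (4.8). Proposition 6 now applies without change.

**The bound (6.1).** Put $S^2=1+\|\partial k\|_X^2$. By Proposition 6 and the last assertion of Lemma 3,
$$\|\alpha\|_H+\|r-1\|_H+\|Q-1\|_H\le C_0\tau g,\qquad \|B\|_H\le C_0gS.$$
So (7.2) gives $1+\|\partial\kappa\|_X^2\le(1+C_0\tau g^2)S^2$. Since $k^+=\kappa Q$ and $|\kappa|\le C_0$, it follows that
$$(S^+)^2\le\exp(C_0\tau g^2)\,S^2.$$
Now $S^0\le C_0$ and $\sum\tau g^2\le C_0$ give (6.1).

The induction of Section 6 therefore closes for (CS), and (1.5)–(1.7) follow as there. ∎
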